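# Exact Calorimetry of Small Clusters from the Onset of Fragmentation after Ionization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fragmentation of a classical cluster after vertical ionization is studied for arbitrary size and potential energy surfaces. We prove that the earliest fragmentation time decreases strictly with the energy of the neutral cluster, with an optimal bound on the rate. Melting therefore always leaves a step in this time. For thermal ensembles with an upper energy limit, the leading edge of the fragmentation-time distribution determines the heat capacity and the density of states of the neutral cluster exactly. The error at finite delay is bounded in terms of the measured edge. Neither statistical decay of the ion nor calibrated heating is required.

---

The thermodynamics of a free cluster has to be inferred from its response to a perturbation. Sudden ionization is an attractive perturbation, because the ensuing fragmentation can be followed in real time. It also drives the cluster far from equilibrium and into chaotic motion, so it is not obvious how much of the initial thermodynamics can be recovered.

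Garcia, Reichardt and Bennemann [1,2] simulated this process for small Hg$_n$ clusters. For $n=3$, $4$ and $13$ they found that the inverse mean fragmentation time follows the bond-length fluctuation $\delta$ through the melting region, and they proposed to detect melting in this way. This numerical correlation locates the transition. It does not give the heat absorbed, and it need not hold for other systems.

Caloric curves have since been measured by adding a known energy through photons or collisions [3–5]. These methods assume that the outcome depends only on the total energy, which is not guaranteed for ultrafast fragmentation. The ionization threshold also signals melting [6], but does not measure the heat. For a general measurement, the Fisher information gives only a lower bound on the heat capacity [7].

In this letter we show that the fragmentation-time distribution (FTD) contains the complete thermodynamics of the neutral cluster. Let $F_\beta(t)$ be the fraction of clusters that fragment before the time $t$, let $t_0$ be the onset of the FTD, and put $\beta=1/T$ and $k_B=1$. Under the conditions stated below, the heat capacity before ionization is

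$$
C(T)=-\lim_{t\downarrow t_0}\ \beta^2\,\frac{\partial^2}{\partial\beta^2}\ln F_\beta(t). \tag{1}
$$

No property of the ion enters this formula. We first prove that the onset must respond to melting, then derive Eq. (1) with error bounds, and finally discuss its limits.

We use mass-weighted coordinates $q$ in the center-of-mass frame and write $x=(q,p)$. The neutral cluster has the Hamiltonian $H_0=p^2/2+V_0(q)$, with $\min V_0=0$. Ionization leaves $x$ unchanged and selects one of finitely many Hamiltonians

$$H_a=H_0+\Delta_a(q).$$

The selection probabilities $w_a(q)$ are smooth, strictly positive and independent of $T$. A single Born–Oppenheimer surface corresponds to $w=1$. In an ionic-core model, $a$ labels the charged dimer and $\Delta_a$ contains the hopping and polarization energies. The potentials are twice continuously differentiable away from atomic collisions, and the ionic flows $\phi^a_s$ exist for all times.

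A cluster counts as fragmented when $q$ enters a fixed open set $G$, for instance when one atom is farther than a distance $R$ from all others. The fragmentation time is $\tau=\inf\{s\ge0:q(s)\in G\}$, with $\tau=\infty$ if $G$ is never reached.

We consider neutral energies up to a value $E_c$ for which $D=\{V_0\le E_c\}$ is compact and disjoint from the closure of $G$. For a free cluster this holds if $E_c$ is below the dissociation threshold and $R$ is large. This range includes the isomerizations of the van der Waals trimer and tetramer, which cost about one bond. At higher energies, equilibrium is customarily defined with a confining wall [8]. We then take the wall to be smooth and include it in $V_0$; the ion need not feel it. Energies that define an ensemble are assumed not to be critical values of $V_0$.

The ionization enters our bounds through the constants

$$
f=\max_{a,\,q\in D}|\nabla\Delta_a|,\qquad P=f\sqrt{2E_c},\qquad \kappa=\sqrt{2E_c}\,\max_{a,\,q\in D}|\nabla\ln w_a| .
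$$

Here $P$ bounds the power of the force that ionization switches on, and $\kappa=0$ for a single surface.

The central idea is to follow the *neutral* energy along an *ionic* trajectory. Since $H_a$ is conserved and $p^2\le 2H_0$,

$$
\left|\frac{dH_0}{ds}\right|=|p\cdot\nabla\Delta_a|\le f\sqrt{2H_0}\le P \tag{2}
$$

as long as $H_0\le E_c$. If $H_0\le E_c$ throughout $0\le s\le u$, the trajectory has not yet reached $G$. The point $\phi^a_u x$ is then itself an admissible initial state, and

$$
\tau(\phi^a_u x)=\tau(x)-u . \tag{3}
$$

Equation (3) is the elementary form of the optimality principle for minimum-time problems [9]. It compares two points on the same trajectory, so no Lyapunov exponent will appear in our bounds.

We begin with neutral clusters of fixed energy $E$, distributed microcanonically. Let $t_0(E)$ be the infimum of $\tau$ over this energy shell and over $a$. It is positive by compactness. The set $\{\tau<t\}$ is open, so it has positive probability whenever it meets the shell. Thus $t_0(E)$ is precisely the onset of the FTD.

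Our first result is that, for $0<E_1<E_2\le E_c$ and $t_0(E_1)<\infty$,

$$
t_0(E_1)-t_0(E_2)\ \ge\ \frac{\sqrt{2E_2}-\sqrt{2E_1}}{f}\ \ge\ \frac{E_2-E_1}{P}. \tag{4}
$$

To prove it, take a state $x$ of energy $E_1$ with $\tau(x)<\infty$. Its trajectory leaves $D$, so there is a first time $u$ at which $H_0=E_2$. By Eq. (2), $\sqrt{2H_0}$ changes at a rate of at most $f$. Hence $u\ge(\sqrt{2E_2}-\sqrt{2E_1})/f$. By Eq. (3), $t_0(E_2)\le\tau(x)-u$. Taking the infimum over $x$ and $a$ gives the first inequality. The second follows from $\sqrt{2E_1}+\sqrt{2E_2}\le2\sqrt{2E_c}$.

The constant in the first inequality is optimal. Take one coordinate with $V_0=\omega^2q^2/2$, $\Delta=-fq$ and $G=\{q>R\}$, where $\omega^2R>f$. With $b=\sqrt{2E}$ the trajectories are

$$q(s)=\frac{f}{\omega^2}(1-\cos\omega s)+\frac b\omega\cos(\omega s-\theta).$$

Maximizing over $\theta$ gives $f(1-\cos\omega t_0)=\omega^2R-\omega b$. Therefore $dt_0/db=-1/(f\sin\omega t_0)$, which equals $-1/f$ at $\omega t_0=\pi/2$.

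Equation (4) makes the sensitivity of fragmentation to melting a general law. If a cluster absorbs an energy $L$ on melting, the onset advances by at least $L/P$, however narrow the temperature interval. Moreover, a plot of $T$ against $-t_0$ is the caloric curve with a strictly monotonic distortion of the energy axis. A negative heat capacity appears in it as a back-bending. The bound is a guarantee, and the actual shift can be much larger. For illustration, a maximal force of $1$ eV/Å on each of two Hg atoms guarantees about $10$ fs between $E_1=0.03$ eV and $E_2=0.06$ eV.

We now turn to calorimetry. Let the neutral clusters be canonically distributed below the ceiling $E_c$. This idealizes a thermalized beam from which the hot clusters have been lost by evaporation; an imperfect ceiling is treated below. The initial density and the partition function are

$$
\rho_\beta(x,a)=\frac{w_a(q)\,e^{-\beta H_0(x)}}{Z(\beta)}\quad(H_0\le E_c),\qquad Z(\beta)=\int_0^{E_c}\Omega(E)\,e^{-\beta E}\,dE .
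$$

The density of states $\Omega(E)$ does not depend on the ceiling. The mean energy and heat capacity of this ensemble are $U=\langle H_0\rangle$ and $C=\beta^2\,\mathrm{Var}\,H_0$.

We assume that some clusters fragment. By Eq. (4), $F_\beta(t)=\mathrm{Prob}(\tau<t)$ is then positive exactly for $t>t_0\equiv t_0(E_c)$. Let $y=E_c-H_0$ be the initial distance from the ceiling, and let $\gamma=\beta P+\kappa$. For $t>t_0$ and $u\ge0$ we claim that

$$
\mathrm{Prob}\,(y\ge Pu\mid\tau<t)\ \le\ e^{\gamma u}\,\frac{F_\beta(t-u)}{F_\beta(t)} . \tag{5}
$$

For the proof, fix $a$ and let $A$ be the set of states with $y\ge Pu$ and $\tau<t$. By Eq. (2), trajectories starting in $A$ satisfy $H_0\le E_c$ up to the time $u$. By Eq. (3), $\phi^a_uA$ therefore consists of admissible states with $\tau<t-u$. Along these trajectories $|d\ln\rho_\beta/ds|\le\gamma$. Since $\phi^a_u$ is one-to-one and preserves phase-space volume,

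$$\int_{\phi^a_uA}\rho_\beta\,dx\ \ge\ e^{-\gamma u}\int_A\rho_\beta\,dx .$$

After summation over $a$, the left side is at most $F_\beta(t-u)$. Division by $F_\beta(t)$ gives Eq. (5).

For $u=t-t_0$ the right side of Eq. (5) vanishes. Hence, with probability one,

$$
\tau<t\quad\Longrightarrow\quad 0\le y\le P\,(t-t_0). \tag{6}
$$

The leading edge of the FTD is thus an energy filter whose width tends to zero, however irregular the dynamics may be.

To use this filter, define

$$Y(\beta)=e^{\beta E_c}Z(\beta)=\int_0^{E_c}\Omega(E_c-y)\,e^{\beta y}\,dy .$$

The fragmentation time of a given state does not depend on $T$. Consequently

$$
Y(\beta)\,F_\beta(t)=\int e^{\beta y}\,d\mu_t(y), \tag{7}
$$

where $\mu_t$ is the distribution of $y$ under the measure $w_a\,dx$ on the admissible states with $\tau<t$. This measure is positive and independent of $\beta$. By Eq. (6) it is supported in $[0,P(t-t_0)]$. Comparing two temperatures gives

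$$
\left|\,\ln\frac{F_\beta(t)}{F_{\beta'}(t)}-\ln\frac{Y(\beta')}{Y(\beta)}\,\right|\le|\beta-\beta'|\,P\,(t-t_0). \tag{8}
$$

Differentiating the logarithm of Eq. (7) gives

$$
U=E_c+\partial_\beta\ln F_\beta(t)-\langle y\rangle_t,\qquad
C=C_t+\beta^2\,\mathrm{Var}_t\,y , \tag{9}
$$

where $C_t=-\beta^2\partial_\beta^2\ln F_\beta(t)$ and the index $t$ on an average denotes conditioning on $\tau<t$. Equations (9) are Tolman's relation for the activation energy and its derivative [10]. Ordinarily their last terms are unknown, but here Eqs. (5) and (6) control them.

A variable confined to an interval of length $l$ has variance at most $l^2/4$. In addition,

$$\mathrm{Var}_t\,y\le\langle y^2\rangle_t=2P^2\int_0^\infty u\,\mathrm{Prob}(y\ge Pu\mid\tau<t)\,du .$$

We arrive at our main result,

$$
0\le C-C_t\le(\beta P)^2\,\min\left\{\frac{(t-t_0)^2}{4},\ \ 2\int_0^{t}u\,e^{\gamma u}\,\frac{F_\beta(t-u)}{F_\beta(t)}\,du\right\}. \tag{10}
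$$

This proves Eq. (1). The second bound requires only the measured edge and upper estimates of $P$ and $\kappa$. It improves as the edge becomes steeper: if $F_\beta\propto(t-t_0)^k$, the second entry is at most $2e^{\gamma(t-t_0)}(t-t_0)^2/[(k+1)(k+2)]$. Equation (8) and the first bound use only Eq. (6). They remain valid for any temperature-independent detection efficiency, even one that depends on the trajectory.

The FTD also determines the density of states. By Eq. (8), data on any interval of temperatures fix $Y(\beta)$ on that interval up to a constant factor. Since $Y$ is entire, the uniqueness of the Laplace transform fixes $\Omega(E_c-y)$ up to the same factor. The length of its support gives $E_c$. Hence *two clusters with the same FTD on a temperature interval have the same density of states below $E_c$, up to normalization, whatever their ionic surfaces.* In particular, they have the same microcanonical caloric curve $T(E)=\int_0^E\Omega\,dE'/\Omega(E)$, and so the same melting temperature and latent heat whenever the transition lies below $E_c$.

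It is instructive to compare this with the Fisher bound [7]. For a histogram with bin probabilities $p_j$, that bound reads $C\ge-\beta^2\sum_jp_j\,\partial_\beta^2\ln p_j$. By the argument leading to Eq. (9), it falls short of $C$ by $\beta^2$ times the mean energy variance within a bin. This deficit persists for arbitrarily fine bins unless $\tau$ fixes the initial energy. Equation (1) has no such deficit.

One can also avoid locating the onset. In place of the inverse mean time of Ref. [1], consider the inverse moments of $\tau$. Then

$$
C=-\lim_{m\to\infty}\beta^2\,\partial_\beta^2\ln\langle\tau^{-m}\rangle , \tag{11}
$$

and every finite $m>0$ gives a lower bound. Indeed, Eq. (9) holds with the weight $\tau^{-m}$ in place of the condition $\tau<t$. For any $\epsilon>0$, the states with $\tau\ge t_0+2\epsilon$ carry a relative weight of at most

$$\left(\frac{t_0+\epsilon}{t_0+2\epsilon}\right)^m\frac1{F_\beta(t_0+\epsilon)},$$

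which tends to zero. All other states have $y\le2P\epsilon$. Since $y\le E_c$ always, the weighted variance of $y$ tends to zero.

Equation (7) further gives an exact counterpart of the similarity between the fragmentation signal and $\delta$. Transitions in finite systems are characterized by the complex zeros of $Z(\beta)$ [11]. The average of any bounded observable is an entire function divided by $Z$, so it can have poles only at these zeros. This applies to the moments of the bond lengths that enter $\delta$.

For a general observable, some of these poles may cancel. Now consider the strip $|\mathrm{Im}\,\beta|\,P(t-t_0)<\pi$. There the phases of $e^{\beta y}$ in Eq. (7) lie in an arc shorter than $\pi$, so the integral cannot vanish. The poles of $F_\beta(t)$ in this strip are therefore *exactly* the zeros of $Z$, with their multiplicities. The fragmentation signal has every pole there that the bond-length moments can have.

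In a real beam, some clusters survive above $E_c$. Let their Boltzmann weights be multiplied by an arbitrary temperature-independent survival probability, and let $\Lambda$ be the average of $(H_0-E_c)_+^2$ over the resulting ensemble. Equation (9) is unchanged. So is Eq. (5), whose proof involves only states below the ceiling. Splitting $\langle y^2\rangle_t$ into the ranges $0\le y<Pu$, $y\ge Pu$ and $y<0$ gives, for every $u>0$,

$$
0\le C-C_t\le\beta^2\left[(Pu)^2+E_c^2\,e^{\gamma u}\,\frac{F_\beta(t-u)}{F_\beta(t)}+\frac{\Lambda}{F_\beta(t)}\right]. \tag{12}
$$

Thus the method tolerates a leak that is small compared with the counted signal.

The ceiling cannot simply be dropped. Suppose that $H_0=h(q_1,p_1)+H_s$, where $H_s$ describes the remaining coordinates, and that ionization and fragmentation involve only $q_1$. In the unrestricted canonical ensemble the FTD is then independent of $H_s$, even if $H_s$ melts. In particular, the mean fragmentation time does not follow melting in general.

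The same example bounds the cost of the measurement. Take two choices of $H_s$, and let $\eta$ bound their unrestricted canonical weights above $E_c$ at the temperatures used. With the ceiling imposed, the two FTDs differ by at most $2\eta$ in total variation. Any procedure valid for all surfaces therefore needs at least of order $1/\eta$ events to distinguish them.

Conversely, suppose that $t_0$ is attained by a state $x_*$ whose trajectory crosses a smooth part of the boundary of $G$ transversally. Then $\tau(x)\le t_0+c\,|x-x_*|$ near $x_*$. It follows that $F_\beta(t)\ge c'(t-t_0)^{2d}$ for small $t-t_0$, where $d=3n-3$. With $N$ events per temperature, the counting error of $\ln F_\beta$ is of order $(NF_\beta)^{-1/2}$. Choosing $t-t_0\propto N^{-1/(2d+2)}$ in Eq. (8) then gives the ratios of $Y$ with an error of at most this same order. The convergence is algebraic but slows with size, so the method is mainly suited to very small clusters.

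Two further restrictions should be noted. First, the nuclei are classical and stay on the surface reached by ionization. Tunneling and nonadiabatic transitions are not treated. Second, Ref. [1] places the ionic core on the closest pair of atoms, so that $w_a$ is $0$ or $1$. Every positive smoothing of this rule is covered, for example $w_a\propto e^{-r_a/\ell}$ with $r_a$ the length of the pair. For the sharp rule, the shifted state in Eq. (3) may belong to another pair, and we have not proved Eqs. (4) and (5). Equation (1) nevertheless holds for that rule provided every lower ceiling $E<E_c$ gives a strictly later onset. Clusters that fragment before this later onset have $y\le E_c-E$, and letting $E\to E_c$ in Eq. (9) gives the result.

Within these limits, the leading edge of the fragmentation signal measures the caloric curve of the neutral cluster. The energy scale is supplied by the temperature of the source alone.

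---

[1] M. E. Garcia, D. Reichardt and K. H. Bennemann, arXiv:cond-mat/9604018 (1996).

[2] M. E. Garcia *et al.*, "Influence of chaos on the ionization induced fragmentation dynamics of van der Waals clusters," J. Chem. Phys. (1997); M. E. Garcia, H. O. Jeschke, I. Grigorenko and K. H. Bennemann, Appl. Phys. B **71**, 361 (2000).

[3] M. Schmidt, R. Kusche, W. Kronmüller, B. von Issendorff and H. Haberland, Phys. Rev. Lett. **79**, 99 (1997).

[4] G. A. Breaux, R. C. Benirschke, T. Sugai, B. S. Kinnear and M. F. Jarrold, Phys. Rev. Lett. **91**, 215508 (2003).

[5] F. Chirot, P. Feiden, S. Zamith, P. Labastie and J.-M. L'Hermite, arXiv:0811.1898 (2008).

[6] A. O. Haridy, A. A. Sheekhoon and V. V. Kresin, arXiv:2602.15434 (2026).

[7] See K. V. Hovhannisyan, M. R. Jørgensen, G. T. Landi, Á. M. Alhambra, J. B. Brask and M. Perarnau-Llobet, arXiv:2011.10513 (2020), and references therein.

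[8] J. K. Lee, J. A. Barker and F. F. Abraham, J. Chem. Phys. **58**, 3166 (1973).

[9] R. Bellman, *Dynamic Programming* (Princeton University Press, 1957).

[10] R. C. Tolman, J. Am. Chem. Soc. **42**, 2506 (1920); D. G. Truhlar and A. Kohen, Proc. Natl. Acad. Sci. USA **98**, 848 (2001).

[11] P. Borrmann, O. Mülken and J. Harting, Phys. Rev. Lett. **84**, 3511 (2000).
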